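\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\OG}{\mathrm O}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\ff}{\mathbf f}

\begin{document}

\title[Automorphism groups of six-cuspidal double planes]
{Generators and relations for the automorphism groups of six-cuspidal double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $K3$ surface of Picard number $13$ obtained from a plane sextic with six cusps.
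For sextics of torus type, we show that $\Aut(X)$ has a presentation with $36$ generators, all double-plane involutions, and $191$ relations, and that neither number can be lowered.
For sextics of non-torus type, we give a finite presentation of $\Aut(X)$ in terms of the Coxeter--Todd lattice.
The two groups are not isomorphic.
\end{abstract}
\maketitle

\section{Introduction}
The base field is $\C$.

Let $B\subset\PP^2$ be a sextic whose singular locus consists of six ordinary cusps, and let $X$ be the minimal resolution of the double plane branched along $B$.
The N\'eron--Severi lattice $S_X$ of this $K3$ surface has rank at least $13$.
\emph{We assume throughout that the rank is $13$}, as is the case for very general $B$.
The curve $B$ is \emph{of torus type} if it has an equation $f^2+g^3=0$ with $\deg f=3$ and $\deg g=2$.
We then write $X_{f,g}$ for $X$.

Shimada~\cite[Theorem~1.1]{ShMW} proved by computer that, for very general $f$ and $g$, a generating set of $\Aut(X_{f,g})$ is given by $463$ involutions of double coverings $X_{f,g}\to\PP^2$ together with $360$ Mordell--Weil translations.
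He noted that this set is far from minimal.
We find the minimum, and also the relations.

\begin{theorem}\label{thm:gens}
The group $\Aut(X_{f,g})$ is generated by $36$ involutions associated with double coverings $X_{f,g}\to\PP^2$.
Its abelianization is $(\Z/2\Z)^{36}$, so it has no smaller generating set.
\end{theorem}

\begin{theorem}\label{thm:rels}
The group $\Aut(X_{f,g})$ is defined by $191$ relations among these $36$ involutions.
Every presentation of it has at least $191$ relations, and $\dim H_2(\Aut(X_{f,g}),\F_2)=191$.
\end{theorem}

A symmetric form of the presentation is given in Proposition~\ref{prop:pres}.

Six-cuspidal sextics of non-torus type go back to Zariski~\cite{Zariski}.
The introduction of~\cite{ShMW} asks for the automorphism group in that case.

\begin{theorem}\label{thm:non}
If $B$ is not of torus type, then $\Aut(X)$ has the finite presentation of Proposition~\ref{prop:presnon}.
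It can be generated by $925$ elements, and not by fewer than $254$.
In particular, it is not isomorphic to $\Aut(X_{f,g})$.
\end{theorem}

We do not determine the least number of generators in Theorem~\ref{thm:non}.

The proofs have three steps.
\begin{enumerate}[(a)]
\item We realize $S_X$ as the orthogonal complement of one root in a lattice $L$ of rank $14$, and find the simple roots of $L$.
\item We read off a presentation of $\Aut(X)$ from the Dynkin subdiagrams with at most three vertices.
\item We remove redundant generators and relations, and obtain lower bounds from finite $2$-groups.
\end{enumerate}
No machine computation is needed.
The computations of~\cite{ShMW} are quoted only in Section~\ref{subsec:double}, to recognize our generators as covering involutions.

Steps (a) and (b) are a form of Borcherds' method~\cite{B87,B98}, with $L$ in place of the even unimodular hyperbolic lattice of rank $26$.
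The geometry of a single mirror is that used by Brink~\cite{Brink} and Allcock~\cite{Allcock} for centralizers of reflections.
Reflection groups of lattices such as $L$ were studied in~\cite{B90,B00}.
For other $K3$ surfaces, see~\cite{ShAF} for defining relations obtained by Borcherds' method, and~\cite{KOY} for a small generating set.

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:method} sets up the method.
Theorems~\ref{thm:gens} and~\ref{thm:rels} are proved in Section~\ref{sec:torus}, and Theorem~\ref{thm:non} in Section~\ref{sec:non}.

\section{Notation and terminology}\label{sec:not}
Groups act from the \emph{left}.
The dual of a lattice $L$ is $L^\vee$.
We write $\intf{\ ,\ }$ for hyperbolic forms, and $(\ ,\ )$ and $|\ |^2$ for positive-definite ones.
A \emph{wall} of a chamber in a positive cone is a face of codimension $1$, and a \emph{ridge} is a face of codimension $2$.
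A \emph{gallery} is a sequence of chambers in which consecutive members share a wall.

Let $N_X$ be the nef-and-big cone of $X$.
It is a chamber for the reflections in the $(-2)$-vectors of $S_X$.
The transcendental lattice has odd rank, so its only Hodge isometries are $\pm1$~\cite[Chapter~3]{Huy}.
The group $S_X^\vee/S_X$ is not $2$-elementary (see below).
Hence the Torelli theorem identifies $\Aut(X)$ with
\[
G:=\{\,g\in\OG(S_X)\mid gN_X=N_X,\ \ g=\pm1\text{ on }S_X^\vee/S_X\,\}.
\]

Let $\beta_1,\beta_{-1}$ be simple roots of the positive-definite lattice $A_2$.
Let $\varpi_1,\varpi_{-1}$ be the dual basis, and put $\varpi_0=0$.
For a \emph{word} $x\in\F_3^6$, put $\varpi_x=(\varpi_{x_1},\dots,\varpi_{x_6})$.
Let $h$ be the pull-back of the class of a line.
By~\cite{Deg} (see also~\cite{Sh10} and~\cite[Section~6.1]{ShMW}),
\[
S_X=\begin{cases}
\Z h\oplus M(-1),\quad M:=A_2^6+\Z\varpi_{(1,\dots,1)}, &\text{for torus type},\\
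\Z h\oplus A_2^6(-1)&\text{for non-torus type}.
\end{cases}
\]

\section{Borcherds' method with relations}\label{sec:method}
\subsection{The lattice $L$}
Let $K$ be a positive-definite even lattice with $3K^\vee\subset K$, and put $A=K^\vee/K$.
Let $L=\Z^2\oplus K$ with the form
\[
\intf{(m,n,\xi),(m',n',\xi')}=mn'+m'n-(\xi,\xi').
\]
Then $L^\vee/L=A$.
Put $\ff=(0,1,0)$, $h=(1,1,0)$ and $r_0=(1,-1,0)$.
Let $\OG^+(L)$ be the stabilizer of the positive cone containing $h$.
We call $m$ the \emph{height} of $z=(m,n,\xi)$, and $p=\xi/m$ its \emph{center} if $m>0$.
For two vectors of positive height,
\begin{equation}\label{eq:dist}
\frac{2\intf{z,z'}}{mm'}=|p-p'|^2+\frac{\intf{z,z}}{m^2}+\frac{\intf{z',z'}}{m'^2}.
\end{equation}

A \emph{short root} is a vector $r\in L$ of norm $-2$.
A \emph{long root} is a vector $v\in L^\vee$ of norm $-2/3$, so that $3v\in L$ has norm $-6$.
The reflections
\[
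s_r(z)=z+\intf{z,r}r,\qquad s_v(z)=z+3\intf{z,v}v
\]
lie in $\OG^+(L)$.
On $A$, the first acts trivially and the second as the reflection in the class of $v$.
The roots of height $1$ are a short root for each center $\lambda\in K$, and a long root for each center $\mu\in K^\vee$ with $|\mu|^2\equiv2/3\bmod2$.
The \emph{ball} of such a root $e$ is the closed ball of squared radius $-\intf{e,e}$ about its center.

Choose a general $p_0\in K\otimes\R$.
Let $C$ be the chamber of the group generated by all these reflections that contains $(1,n,p_0)$ for $n\gg0$.
By~\eqref{eq:dist}, roots of positive height are positive roots.
Let $\Aut(C)$ be the stabilizer of $C$ in $\OG^+(L)$.
We use the standard theory of simple roots~\cite{Vin}.
In particular, the faces of $C$ correspond to the sets of simple roots with negative-definite Gram matrix, and such a set is a basis of the system of roots vanishing on the face.

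\begin{lemma}\label{lem:simple}
Let $\Pi$ be a set of positive roots with pairwise non-negative products that contains all simple roots of height $\le1$.
Suppose that the balls cover
\[
\Omega:=\{\,p\mid \intf{(1,0,p),\rho}\ge0\text{ for all simple roots $\rho$ of height $0$}\,\}.
\]
Then $\Pi$ is the set of simple roots.
\end{lemma}
\begin{proof}
Let $\rho$ be a simple root of height $m\ge2$.
Its center lies in $\Omega$, hence in the ball of a root $e$ of height $1$.
By~\eqref{eq:dist}, $\intf{e,\rho}<0$.
So $s_\rho(e)=e-k\rho$ with an integer $k\ge1$, and this root has negative height.
But $s_\rho$ permutes the positive roots other than $\rho$, a contradiction.
Thus $\Pi$ contains all simple roots.
Any other member of $\Pi$ would be a non-negative combination of simple roots with non-negative product against each of them, so its norm would be non-negative.
\end{proof}

\subsection{Tessellation by $L/S$-chambers}
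Put $S=r_0^\perp=\Z h\oplus K(-1)$, and suppose $S=S_X$.
We have $S^\vee/S=\Z/2\Z\times A$.
So every isometry of $S$ extends uniquely to an isometry of $L$ fixing $r_0$.
The mirrors other than $r_0^\perp$ cut the positive cone of $S$ into \emph{$L/S$-chambers}, and $N_X$ is a union of these.

For a short simple root $r$, put $C_r=C\cap r^\perp$.
The $L/S$-chambers are the sets $gC_r$ with $g\in\OG^+(L)$ and $gr=r_0$.
The pair $(g,r)$ is determined by the chamber up to $\Aut(C)$.
Call a face of $C_r$ \emph{inner} if no short root orthogonal to $r$ vanishes on it.
For chambers in $N_X$, the inner faces are those meeting the interior of $N_X$.

\begin{lemma}\label{lem:faces}
The inner walls of $C_r$ correspond to the following simple roots $\rho$.
\begin{enumerate}[\rm(i)]
\item $\rho$ is long and $\intf{r,\rho}=0$. The adjacent chamber is $s_\rho C_r$.
\item $\rho$ is long and $\intf{r,\rho}=1$. The adjacent chamber is $s_{r+2\rho}C_r$.
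\item $\rho$ is short and $\intf{r,\rho}=1$. The adjacent chamber is $s_\rho s_rC_\rho$.
\end{enumerate}
In case {\rm(iii)}, suppose that an involution $\pi\in\Aut(C)$ exchanges $r$ and $\rho$.
Then $s_\rho s_r\pi$ is an involution fixing $r$ and exchanging the two chambers.
It agrees with $\pi$ on $\{r,\rho\}^\perp$ and on $A$.

The inner ridges correspond to the pairs $\rho,\rho'$ of such roots with $\rho'$ of type {\rm(i)}, for which either $\intf{\rho,\rho'}=0$, or $\rho$ is also of type {\rm(i)} and $\intf{\rho,\rho'}=1/3$.
They lie on four and six chambers, respectively.
\end{lemma}
\begin{proof}
For a wall, $r$ and $\rho$ are orthogonal or generate $G_2$ or $A_2$.
The roots of this system orthogonal to $r$ are, respectively, $\pm\rho$, the long roots $\pm(r+2\rho)$, and none.
In case (iii), $s_\rho s_r$ fixes the wall pointwise and maps $\rho$ to $r$.
Also $s_\rho s_r\pi$ maps $r\mapsto r$ and $\rho\mapsto-r-\rho$.
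This proves the statements on walls.

For ridges, note that $G_2$ lies in no larger connected Dynkin diagram.
Apart from the listed pairs, this leaves only two roots of type (iii) forming $A_3$ with $r$.
Then the short root $\rho+r+\rho'$ is orthogonal to $r$, so the ridge is not inner.
For the listed pairs, no short root of the rank $3$ system is orthogonal to $r$, and the mirrors cut two, respectively three, hyperplanes on $r^\perp$.
\end{proof}

\subsection{Presentations}
Let $\Delta$ be a finite gallery-connected union of $L/S$-chambers in $N_X$.
Suppose that each chamber in $N_X$ lies in exactly one $G$-translate of $\Delta$.
Let $Z\subset G$ be the stabilizer of $\Delta$.
For each inner wall $w$ leading out of $\Delta$, choose $g_w\in G$ such that the chamber beyond $w$ lies in $g_w\Delta$.

A gallery in $N_X$ starting in $\Delta$ determines a product of the $g_w$.
If the product so far is $g$, and the gallery leaves $g\Delta$ through $gw$, we append $g_w$.
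The following is a version of Poincar\'e's theorem; compare~\cite{Brown}.

\begin{proposition}\label{prop:poincare}
The group $G$ is generated by $Z$ and the $g_w$.
Defining relations are those of $Z$ and the following, where each $z'$ is the element of $Z$ making the relation true in $G$.
\begin{enumerate}[\rm(P1)]
\item $zg_w=g_{zw}z'$ for $z\in Z$.
\item $g_wg_{w'}=z'$, where $w'=g_w^{-1}w$.
\item The product determined by a gallery going once around an inner ridge equals $z'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\widehat G$ be the group so presented.
By (P1) and (P2), copies of the adjacency graph of $\Delta$ indexed by $\widehat G/Z$ glue to a connected covering of the adjacency graph of the chambers in $N_X$.
By (P3), loops around inner ridges lift to loops.
They normally generate the fundamental group of the graph, because the interior of $N_X$ is convex.
Hence $\widehat G/Z\to G/Z$ is bijective, and $\widehat G=G$.
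\end{proof}

\section{Computation of $\Aut(X_{f,g})$}\label{sec:torus}
In this section $K=M$.
Then $A$ is the group of words with sum $0$ modulo the constant words.

\subsection{The chamber $C$}
A word is \emph{balanced} if it takes each value twice.
There are $90$ balanced words.
We write $d(x,y)$ for the Hamming distance.

For $1\le i\le6$, let $e_{i,\pm1}=(0,0,-\beta_{\pm1})$, with $\beta_{\pm1}$ taken in the $i$th copy of $A_2$, and let $e_{i,0}=\ff-e_{i,1}-e_{i,-1}$.
For $a\in\F_3$ and $x$ balanced, let $r_a$ and $v_x$ be the roots of height $1$ with centers $\varpi_{(a,\dots,a)}$ and $\varpi_x$.
The $v_x$ are long and the other $21$ roots are short.
By~\eqref{eq:dist}, all products of two distinct ones vanish, except for
\begin{equation}\label{eq:gram}
\intf{e_{i,a},e_{i,b}}=\intf{e_{i,a},r_a}=\intf{e_{i,x_i},v_x}=1,\qquad
\intf{v_x,v_y}=\frac{d(x,y)-2}{3}.
\end{equation}
On $X$, the $e_{i,\pm1}$ are the exceptional curves, and $r_{\pm1}$ are the lifts of the conic $g=0$.

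Since $M^\vee$ has no vector of norm $2/3$, the roots of height $0$ form the affine system $6\widetilde A_2$.
We choose $p_0$ so that its simple roots are the $e_{i,a}$.

\begin{proposition}\label{prop:111}
The simple roots of $C$ are the $111$ roots $e_{i,a}$, $r_a$, $v_x$.
\end{proposition}
\begin{proof}
The set $\Omega$ is a product of six triangles, with barycentric coordinates $p_{ia}=\intf{(1,0,p),e_{i,a}}$ and vertices $\varpi_x$.
The center of a simple root of height $1$ has integral coordinates, so it is a vertex $\varpi_x$.
The conditions on centers force $x$ to be constant or balanced.
By Lemma~\ref{lem:simple}, it remains to cover $\Omega$ by balls.

Let $p\in\Omega$, and put
\[
q=\sum_{i,a}p_{ia}^2,\quad c_a=\sum_ip_{ia},\quad
m=\max_{x\text{ balanced}}\sum_ip_{i,x_i},\quad t=\max(c_0,c_1,c_{-1},m-2).
\]
Note that $t\ge2$.
Since $3|p-\varpi_x|^2=q+6-2\sum_ip_{i,x_i}$, it suffices to prove $q\le2t$.

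By duality for the transportation problem~\cite[Chapter~21]{Sch}, there are $u_i,\lambda_a\ge0$ with
\[
p_{ia}\le u_i+\lambda_a,\qquad \sum u_i+2\sum\lambda_a\le m.
\]
Choose them with $\Lambda=\sum\lambda_a$ minimal.
If $\Lambda\le1$, then
\[
q\le\sum u_i+\sum\lambda_ac_a\le m+\Lambda(t-2)\le2t.
\]

Suppose that $\Lambda>1$.
Some $\lambda_a$ is zero, since otherwise we could lower all $\lambda_a$ and raise all $u_i$ by the same amount.
By symmetry, let $\lambda_0=0$.
If $\lambda_a>0$, then $p_{ia}=u_i+\lambda_a$ for at least three $i$, since otherwise we could lower $\lambda_a$ and raise those $u_i$.
In particular $\lambda_a\le1$, so $\lambda_1$ and $\lambda_{-1}$ are both positive.
No $i$ gives equality for both $a=1$ and $a=-1$, because $\Lambda>1$.
Hence every $i$ gives equality for one of them, and $p_{i0}\le u_i\le\max(p_{i,1},p_{i,-1})$.
Therefore
\[
q\le\sum_i\max_ap_{ia}\le c_1+c_{-1}\le2t.\qedhere
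\]
\end{proof}

The $21$ short simple roots generate $L$.
Their graph shows that $\Aut(C)=\SSS_6\times\SSS_3$, where $\SSS_6$ permutes the indices $i$ and $\SSS_3$ the values $a$.
The element $\iota\colon a\mapsto-a$ is the involution of the original double plane.
It acts on $A$ as $-1$, and hence so does its conjugate $\pi\colon a\mapsto-1-a$.

\subsection{The presentation}
An $L/S$-chamber is of the \emph{first kind} if it is an image of $C_{r_a}$, and of the \emph{second kind} if it is an image of $C_{e_{i,a}}$.
The chamber $D_0=C_{r_0}$ contains $h$ and is non-negative on the exceptional curves, so it lies in $N_X$.
Across its six walls of type (iii) lie the chambers
\[
D_i=w_iC_{e_{i,0}},\qquad w_i=s_{e_{i,0}}s_{r_0}.
\]
Put $\Delta=D_0\cup D_1\cup\dots\cup D_6$.
(These are the seven chambers of~\cite[Section~6.3]{ShMW}, but we do not use this.)
By Lemma~\ref{lem:faces} and~\eqref{eq:gram}, the inner walls leading out of $\Delta$ are as follows.
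\begin{itemize}
\item The walls of $D_0$, and of $D_i$ with $x_i\ne0$, defined by $v_x$. Let $s_x$ be the reflection in $v_x$.
\item For $x_i=0$, the wall of $D_i$ defined by the long root $r_0+2e_{i,0}+2v_x$. Let $s_{i,x}$ be its reflection.
\item Two walls of type (iii) of each $D_i$. They are crossed by the involutions
\[
\tau_i=w_i\,s_{e_{i,-1}}s_{e_{i,0}}\pi\,w_i^{-1}\quad\text{and}\quad\iota\tau_i\iota.
\]
\end{itemize}
These isometries map a chamber in $N_X$ to a chamber in $N_X$, so they preserve $N_X$.
Since $\tau_i=-1$ on $A$, we have $\tau_i\in G$.

A \emph{syntheme} is a fixed-point-free involution in $\SSS_6$.
There are $15$ synthemes.
Two distinct ones either share a transposition and commute ($45$ pairs), or generate one of $20$ subgroups of order $6$, each containing three synthemes.
Let $\sigma_x$ be the syntheme fixing the balanced word $x$.
If $d(x,y)\in\{2,3\}$, then $\sigma_x\sigma_y$ has order $d(x,y)$.

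On $A$, the syntheme $\sigma_x$ fixes the class of $x$ and is $-1$ on its orthogonal complement.
Hence
\[
b_x:=s_x\sigma_x\quad\text{and}\quad c_{i,x}:=s_{i,x}\sigma_x\quad(x_i=0)
\]
act on $A$ as $-1$, and belong to $G$.

\begin{proposition}\label{prop:pres}
The group $G$ is generated by $\iota$, $\tau_i$, $b_x$, $c_{i,x}$, with the following defining relations, in which $i\ne j$.
\begin{align*}
&\iota^2=\tau_i^2=b_x^2=c_{i,x}c_{j,x}=1,\qquad \iota b_x\iota=b_{-x},\qquad \iota c_{i,x}\iota=c_{i,-x},\tag{R0}\\
&\tau_ib_x\tau_j=b_{-1-x}\qquad(x_i=x_j=1),\tag{R1}\\
&b_xb_{\sigma_xy}=b_yb_{\sigma_yx}\qquad(d(x,y)=2),\tag{R2}\\
&b_xb_{\sigma_xy}b_{\sigma_x\sigma_yx}=b_yb_{\sigma_yx}b_{\sigma_y\sigma_xy}\qquad(d(x,y)=3),\tag{R3}\\
&c_{i,x}b_{\sigma_xy}=b_yc_{\sigma_yi,\sigma_yx}\qquad(d(x,y)=2,\ x_i=0\ne y_i).\tag{R4}
\end{align*}
\end{proposition}
\begin{proof}
The stabilizer $\Gamma$ of $N_X$ in $\OG(S)$ is transitive on the chambers of the first kind in $N_X$.
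Each chamber of the second kind is adjacent to exactly one of the first kind.
So the $\Gamma$-translates of $\Delta$ tile $N_X$, and the stabilizer of $\Delta$ is $\langle\iota\rangle\times\SSS_6$.
The neighbors of $\Delta$ are $G$-translates, hence so are all tiles.
No non-trivial element of $\SSS_6$ acts on $A$ as $\pm1$.
Thus Proposition~\ref{prop:poincare} applies with $Z=\langle\iota\rangle$, and with $b_x$, $c_{i,x}$, $\tau_i$, $\iota\tau_i\iota$ as the $g_w$.

We list the inner ridges by Lemma~\ref{lem:faces}.
The ridges $D_0\cap D_i\cap v_x^\perp$ with $x_i\ne0$ identify the generators attached to the five walls defined by $v_x$.
After this identification, (P1) and (P2) give (R0).
Up to $\iota$, the other inner ridges give the identities
\begin{equation}\label{eq:cox}
\tau_is_x\tau_i=s_{-1-x},\qquad (s_xs_y)^{d(x,y)}=1,\qquad (s_{i,x}s_y)^2=1,
\end{equation}
under the conditions in (R1)--(R4).
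The corresponding relations (P3) are found by substituting $s_x=b_x\sigma_x$ and $s_{i,x}=c_{i,x}\sigma_x$, and moving the permutations to the right.
Since $\SSS_6$ acts on the generators through their indices, this yields (R1)--(R4).
\end{proof}

\subsection{Double coverings}\label{subsec:double}
Take $x=(0,1,1,-1,-1,0)$, $y=(2\,6)x$ and $y'=(3\,6)x$.
Then $\sigma_x\sigma_y\sigma_{y'}=(4\,5)$, and the four involutions $s_{6,x}$, $s_y$, $s_{y'}$, $(4\,5)$ commute.
Hence
\begin{equation}\label{eq:delta}
\delta:=s_{6,x}s_ys_{y'}(4\,5)=c_{6,x}\,b_{\sigma_xy}\,b_{y'}
\end{equation}
is an involution in $G$.

\begin{lemma}\label{lem:double}
The involutions $b_x$, $\tau_i$, $\delta$ and their $\SSS_6$-conjugates are associated with double coverings $X\to\PP^2$.
\end{lemma}
\begin{proof}
We specify $H\in S$ by $(n;(a_i,a_i')_{i})$, where $n=\intf{H,h}$, $a_i=\intf{H,e_{i,1}}$ and $a'_i=\intf{H,e_{i,-1}}$.
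The product of two such classes is
\[
\tfrac12n\bar n-\tfrac13\sum(2a_i\bar a_i+a_i\bar a_i'+a_i'\bar a_i+2a_i'\bar a_i').
\]
Put $\ell_{jk}=r_0+e_{j,0}+e_{k,0}$.
By~\cite[Sections~6.4--6.6]{ShMW}, the following classes define double coverings that contract exactly the listed curves.
\begin{itemize}
\item $(6;(0,0),(1,1),(1,1),(0,3),(0,3),(0,0))$ contracts the two chains $e_{4,1},\ell_{45},e_{5,1}$ and $e_{1,1},e_{1,-1},r_{-1},e_{6,-1},e_{6,1}$.
\item $\ff+r_0+r_{-1}+e_{i,0}+e_{i,-1}$ contracts the chain $r_{-1},e_{i,-1}$ and the five curves $e_{j,1}$ with $j\ne i$.
\item $(14;(1,0),(4,0),(4,0),(0,5),(0,5),(5,4))$ contracts the $D_4$-configuration $r_{-1},e_{1,-1},e_{2,-1},e_{3,-1}$ and the chain $\ell_{46},e_{4,1},r_1,e_{5,1},\ell_{56}$.
\end{itemize}
A covering involution reverses each chain and preserves each curve of a $D_4$.
Its invariant subspace in $S\otimes\R$ is spanned by the polarization and the orbit sums of the contracted curves.
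The dimensions are $6$, $7$ and $8$.
Substitution shows that these vectors are fixed by $b_x$, $\tau_i$ and $\delta$, respectively.

A transposition in $\SSS_6$ has a $(-1)$-eigenspace of dimension $2$, so $b_x$ and $\delta$ have invariant subspaces of dimensions $13-7=6$ and $13-5=8$.
The invariant subspace of $\pi$ in $L\otimes\R$ has dimension $8$, so that of $\tau_i$ in $S\otimes\R$ has dimension $7$.
An isometry of order $2$ is determined by its invariant subspace, which proves the lemma.
\end{proof}

\subsection{Reduction of the presentation}\label{subsec:red}
\begin{lemma}\label{lem:red}
Given {\rm(R0)} and {\rm(R1)}, it suffices to keep one relation {\rm(R2)} for each unordered pair $\{\sigma_x,\sigma_y\}$, one relation {\rm(R3)} for each subgroup $\langle\sigma_x,\sigma_y\rangle$, and one relation {\rm(R4)} for each ordered pair $(\sigma_x,\sigma_y)$.
\end{lemma}
\begin{proof}
Let $G_1$ be the group defined by (R0) and (R1).
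In $G_1\rtimes\SSS_6$, the elements $s_x=b_x\sigma_x$ and $s_{i,x}=c_{i,x}\sigma_x$ are involutions and satisfy the first identity of~\eqref{eq:cox}.
The remaining relators are $R(x,y)=(s_xs_y)^{d(x,y)}$ and $R(i,x,y)=(s_{i,x}s_y)^2$, which lie in $G_1$.
Each of the following moves replaces a relator by a $G_1$-conjugate of itself or of its inverse.
\begin{enumerate}
\item Apply $\sigma_x$ or $\sigma_y$ to the indices.
Indeed, each of the two involutions in the relator inverts it, and differs from its syntheme by an element of $G_1$.
\item Replace $x,y$ by $-x,-y$. This is conjugation by $\iota$.
\item In $R(x,y)$, exchange $x$ and $y$, or apply the same permutation of $\F_3$ to both.
Indeed, $x_k=y_k=1$ for some $k$, and conjugation by $\tau_k$ applies $\pi$.
\end{enumerate}

For (R2), move (3) lets us fix $x$.
The two words $y$ with the prescribed syntheme are then exchanged by $\sigma_x$.

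For (R3), moves (1) and (3) let us fix $\sigma_x$, $\sigma_y$ and $x$.
Write words as lists of their level sets, and renumber so that $x=(12|34|56)$ and $y$ is $(16|23|45)$ or $(23|45|16)$.
The first pair becomes the second if we apply $\sigma_x\sigma_y\sigma_x=(14)(25)(36)$, exchange the two words, and permute the values cyclically.

For (R4), the triple $(i,x,y)$ is determined by $(\sigma_x,\sigma_y)$, the value $\pm1$ of $x$ on their common transposition, and the index $i$ outside this transposition.
Moves (1) and (2) are transitive on these eight choices.
\end{proof}

Choose a set $\mathcal X$ of $45$ balanced words that is closed under $x\mapsto x+1$ and contains one of each pair $\pm x$.
For $x\in\mathcal X$, let $c_x$ be one of the two elements $c_{i,x}$.
By (R0) we may keep only the $97$ generators $\iota$, $\tau_i$, $b_x$, $c_x$ with $x\in\mathcal X$.
The relations (R1) fall into groups of four equivalent ones, obtained by exchanging $i$ with $j$ and $x$ with $-1-x$.
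We are left with $252$ relators:
\begin{itemize}
\item the $52$ squares $\iota^2$, $\tau_i^2$, $b_x^2$;
\item the $45$ relators
\begin{equation}\label{eq:tri}
\iota\tau_ib_x\tau_j\iota\,b_{x+1}\qquad(x\in\mathcal X,\ x_i=x_j=1,\ i<j);
\end{equation}
\item the $45+20+90$ relators of Lemma~\ref{lem:red}.
\end{itemize}

Each syntheme $\sigma$ fixes three words of $\mathcal X$.
Two of its relators~\eqref{eq:tri} eliminate two of its three generators $b_x$.
The third relator then contains each $\tau_i$ exactly once.
For one syntheme, we use this relator to eliminate $\tau_6$.

Next, let $x\in\mathcal X$ be fixed by $\sigma$, and let $\sigma'\neq\sigma$ be a syntheme that transposes the zeros of $x$.
The relation (R4) for $(\sigma,\sigma')$ contains $c_{x+1}$ and $c_{x-1}$ once each, and no other $c$.
So two relations (R4) eliminate two of the three generators $c_x$ of $\sigma$.

These $30+1+30$ eliminations leave $36$ generators and $191$ relations.
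By~\eqref{eq:delta}, we can arrange to replace each of the $15$ remaining $c_x$ by an $\SSS_6$-conjugate of $\delta$, without adding relations.
By Lemma~\ref{lem:double}, all $36$ generators are then covering involutions.

\subsection{Proof of Theorem~\ref{thm:gens}}
Let $V$ be the $\F_2$-space spanned by symbols $I$, $T_1,\dots,T_6$, and $B_\sigma$, $C_\sigma$ for the synthemes $\sigma$, subject only to $\sum T_i=0$.
Its dimension is $36$.
Put $t(x)=\sum_{x_i=0}T_i$, and define
\[
\iota\mapsto I,\quad\tau_i\mapsto T_i,\quad b_x\mapsto B_{\sigma_x}+t(x),\quad c_{i,x}\mapsto C_{\sigma_x}+t(x).
\]
This respects (R0), and it respects (R1) because $\sum T_i=0$.
In (R2)--(R4), each $B_\sigma$ and $C_\sigma$ occurs an even number of times.

If $d(x,y)=2$, then $t(x)+t(\sigma_yx)=t(y)+t(\sigma_xy)$.
Indeed, both sides vanish if $x$ and $y$ have the same zeros.
Otherwise both equal the sum of the four $T_i$ outside the common transposition of $\sigma_x$ and $\sigma_y$.
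This settles (R2) and (R4).

Up to renumbering, the six words in (R3) are
\[
(12|34|56),\ (25|14|36),\ (45|16|23),\ (16|23|45),\ (36|25|14),\ (34|56|12).
\]
Every index occurs twice in each of the three positions, which settles (R3).

We obtain a surjection $G\to V$.
Since $G$ is generated by $36$ involutions, its abelianization is $V$.\qed

\subsection{Proof of Theorem~\ref{thm:rels}}
Let $G=F/R$ with $F$ free of finite rank $m$.
The five-term exact sequence
\[
0\to H_2(G,\F_2)\to R/R^2[F,R]\to\F_2^{\,m}\to V\to0
\]
gives
\begin{equation}\label{eq:hopf}
\dim R/R^2[F,R]=\dim H_2(G,\F_2)+m-36.
\end{equation}
Any set of defining relators spans $R/R^2[F,R]$.
We show that, for the presentation with $m=97$ in Section~\ref{subsec:red}, the $252$ relators are linearly independent.
Then $\dim H_2(G,\F_2)=191$.
By~\eqref{eq:hopf}, every presentation has at least $191$ relations, and the theorem follows.

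Let $\Sigma$ be a set of these relators whose sum is zero.
Then each generator occurs an even number of times in $\Sigma$.
For linear forms $\varphi,\psi$ on $V$, give $V\times\F_2$ the group law
\[
(u,a)(v,b)=(u+v,\ a+b+\varphi(u)\psi(v)).
\]
Map each generator $g$ of $F$ to $(\bar g,0)$, where $\bar g$ is its image in $V$.
This induces a linear form $[\varphi,\psi]\colon R/R^2[F,R]\to\F_2$, whose values on $\Sigma$ must sum to zero.

Its value on a square $g^2$ is $\varphi(\bar g)\psi(\bar g)$.
If no generator has $\varphi(\bar g)=\psi(\bar g)=1$, its value on a relator $g_1^{\pm1}\cdots g_n^{\pm1}$ is $\sum_{k<l}\varphi(\bar g_k)\psi(\bar g_l)$.
This is $1$ when exactly two letters have $\varphi=1$, exactly two have $\psi=1$, and they alternate.
Let $I^*$, $B_\sigma^*$, $C_\sigma^*$ denote the coordinate forms.
We exclude the relators from $\Sigma$ in turn.
\begin{enumerate}
\item For distinct commuting $\sigma,\sigma'$, the form $[C^*_\sigma,B^*_{\sigma'}]$ is non-zero only on the relator (R4) of $(\sigma,\sigma')$.
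So $\Sigma$ contains no relator (R4).
\item For $\sigma\ne\sigma'$, the form $[B^*_\sigma,B^*_{\sigma'}]$ is non-zero only on the unique relator (R2) or (R3) involving both synthemes.
Indeed, the synthemes of the letters in these relators follow the patterns $\sigma\sigma'\sigma\sigma'$ and $\sigma\sigma''\sigma'\sigma\sigma''\sigma'$.
So $\Sigma$ contains none of them.
\item Counting occurrences of the $b_x$ now shows that $\Sigma$ contains all or none of the three relators~\eqref{eq:tri} of a syntheme $\sigma$.
The form $[I^*,B_\sigma^*]$ is $1$ on these three, and $0$ on the other remaining relators.
So $\Sigma$ consists of squares.
\item The form $[I^*,I^*]$ excludes $\iota^2$.
The three vectors $\bar b_x$ of a syntheme $\sigma$ are independent, so the forms $[B_\sigma^*,\psi]$ exclude the $b_x^2$.
Finally, for distinct $i,j,k$, the sums $T_i^*+T_j^*$ and $T_i^*+T_k^*$ are well defined on $V$, and $[T_i^*+T_j^*,T_i^*+T_k^*]$ excludes $\tau_i^2$.
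\end{enumerate}
Hence $\Sigma$ is empty.\qed

\section{The sextic of non-torus type}\label{sec:non}
\subsection{The lattice $S_X$}
Let $\omega=e^{2\pi i/3}$ and $\theta=\omega-\bar\omega$.
Put $Q=\sqrt2E_6$ and $P=\sqrt2E_6^\vee$ in $\R^6$, and
\[
K=\{\,p+\omega q\mid p,q\in P,\ p+q\in Q\,\}=\Z[\omega]Q+\theta P\subset\C^6.
\]
With half the standard Hermitian form, $K$ is a unimodular $\Z[\omega]$-lattice.
Hence, as a real lattice, it is even and $K^\vee=\theta^{-1}K$.
Since $2|p+\omega q|^2=|p|^2+|q|^2+|p-q|^2$, its minimal norm is $4$.
These properties characterize the Coxeter--Todd lattice~\cite{Feit}.
We use the following facts from~\cite[Chapter~4, Section~9]{CS}.
\begin{itemize}
\item $K$ has $4032$, $20412$ and $326592$ vectors of norm $6$, $8$ and $14$.
\item $|\OG(K)|=78382080$.
\item $K$ is a primitive sublattice of the Leech lattice, with orthogonal complement isometric to $K$.
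\end{itemize}

The lattices $K$ and $A_2^6$ are even of rank $12$ with discriminant group $(\Z/3\Z)^6$.
By Milgram's formula, their discriminant forms are isomorphic.
Nikulin's uniqueness theorem~\cite[Corollary~1.13.3]{Nik} then gives $S_X\cong\Z h\oplus K(-1)=S$.
The space $A$ has $252$ classes of norm $2/3$, and its orthogonal group $\OG(A)=\OG_6^-(3)$ has order $26127360$.

Let $\mathcal L$ be the set of $27$ vectors of norm $8/3$ in one non-zero coset of $Q$ in $P$, and let $c\in A$ be their common class.
They correspond to the lines on a cubic surface: the product is $2/3$ for \emph{skew} lines and $-4/3$ for lines that \emph{meet}.
The scalar $\omega$ acts trivially on $A$.
Complex conjugation $\gamma$ fixes $c$ and is $-1$ on $c^\perp$, which is the image of $\theta^{-1}Q$.

\begin{lemma}\label{lem:surj}
The map $\OG(K)\to\OG(A)$ is surjective with kernel $\langle\omega\rangle$.
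\end{lemma}
\begin{proof}
Two vectors of norm $4/3$ in one class of $A$ have product at most $-2/3$, so a class contains at most three of them.
Hence an element $g$ of the kernel permutes the three vectors $\omega^j\theta^{-1}\rho$, for each root $\rho$ of $Q$.
It therefore preserves the lines $\C\rho$ and commutes with the projections between them.
After multiplication by a power of $\omega$, it fixes one vector $\theta^{-1}\rho$, and so equals $1$ or $-\gamma$.
The latter moves $c$.
Surjectivity follows by comparing orders.
\end{proof}

The next proposition is essentially due to Borcherds~\cite{B90}.

\begin{proposition}
The simple roots of $C$ are the roots of height $1$.
\end{proposition}
\begin{proof}
Since $K$ and $K^\vee$ have minimal norms $4$ and $4/3$, there are no roots of height $0$.
By~\eqref{eq:dist}, the roots of height $1$ have pairwise non-negative products.

Let $p\in K\otimes\R$ with $p\notin K^\vee$.
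The Leech lattice has covering radius $\sqrt2$~\cite[Chapter~23]{CS}.
So it contains a vector $\xi+\xi'$ with $\xi\in K^\vee$, $\xi'\perp K$ and $|p-\xi|^2+|\xi'|^2\le2$.
Then $|\xi'|^2$ is $0$ or $4/3$.
In the first case $\xi\in K$.
In the second, $|\xi|^2\equiv2/3\bmod2$ and $|p-\xi|^2\le2/3$.
Thus $p$ lies in a ball.
The union of the balls is closed, so Lemma~\ref{lem:simple} applies.
\end{proof}

Consequently $\Aut(C)$ fixes $\ff$, and equals $K\rtimes\OG(K)$, acting on the centers.
Its translations act trivially on $A$.

\subsection{The presentation}
Choose the isometry $S_X\cong S$ so that $\Delta:=C_{r_0}$ lies in $N_X$.
All $L/S$-chambers are equivalent under $\OG(S)$, and the stabilizer of $\Delta$ is $\OG(K)$.
By Lemma~\ref{lem:surj}, $G$ is transitive on the chambers in $N_X$.
The stabilizer $Z$ is cyclic of order $6$, generated by $\zeta=-\omega\in\OG(K)$.

By~\eqref{eq:dist}, the inner walls of types (i), (ii), (iii) are indexed by
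\[
\mathcal B_1=\{\mu\in K^\vee:|\mu|^2=\tfrac83\},\quad
\mathcal B_2=\{\mu\in K^\vee:|\mu|^2=\tfrac{14}3\},\quad
\mathcal T=\{\lambda\in K:|\lambda|^2=6\}.
\]
For $\lambda\in\mathcal T$, let $\tau_\lambda\in G$ be the involution of Lemma~\ref{lem:faces} with $\pi\colon\xi\mapsto\lambda-\xi$.
For $\mu\in\mathcal B_1\cup\mathcal B_2$, let $s_\mu$ be the reflection in the corresponding wall.
Choose an involution $\sigma_\mu\in\OG(K)$ that induces on $A$ the reflection in the class of $\mu$, and that depends only on this class up to sign.
This is possible because the kernel in Lemma~\ref{lem:surj} has odd order.
Put $b_\mu=s_\mu\sigma_\mu\in G$.

\begin{proposition}\label{prop:presnon}
The group $G$ is generated by $\zeta$, $\tau_\lambda$, $b_\mu$, with the following defining relations.
Here $\sigma=\sigma_\mu$, $\sigma'=\sigma_\nu$, $\sigma''=\sigma_{\sigma\nu}$, and each expression in square brackets is a power of $\zeta$.
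\begin{align*}
&\zeta^6=\tau_\lambda^2=b_\mu b_{\sigma\mu}=1,\qquad\zeta\tau_\lambda=\tau_{\zeta\lambda}\zeta,\qquad\zeta b_\mu=b_{\zeta\mu}[\sigma\zeta\sigma],\tag{N0}\\
&\tau_\lambda b_\mu\tau_{\sigma\lambda}=b_{\lambda-\mu}\qquad(\mu,\ \lambda-\mu\in\mathcal B_1),\tag{N1}\\
&b_\mu b_{\sigma\nu}=b_\nu b_{\sigma'\mu}[(\sigma\sigma')^2]\qquad(\mu\in\mathcal B_1,\ \nu\in\mathcal B_1\cup\mathcal B_2,\ |\mu-\nu|^2=\tfrac43),\tag{N2}\\
&b_\mu b_{\sigma\nu}b_{\sigma''\sigma\mu}=b_\nu b_{\sigma'\mu}b_{\sigma''\sigma'\nu}[(\sigma\sigma''\sigma')^2]\qquad(\mu,\nu\in\mathcal B_1,\ |\mu-\nu|^2=2).\tag{N3}
\end{align*}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:poincare}.
Relations (P1) and (P2) give (N0).
By Lemma~\ref{lem:faces} and~\eqref{eq:dist}, the inner ridges give
\[
\tau_\lambda s_\mu\tau_\lambda=s_{\lambda-\mu},\qquad s_\mu s_\nu=s_\nu s_\mu,\qquad s_\mu s_\nu s_\mu=s_\nu s_\mu s_\nu,
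\]
under the conditions in (N1), (N2), (N3).
In the second case, the classes of $\mu$ and $\nu$ are orthogonal.
In the third, $\sigma,\sigma',\sigma''$ induce the three reflections of a subgroup of order $6$ of $\OG(A)$.
Now substitute $s_\mu=b_\mu\sigma_\mu$ and move the elements of $\OG(K)$ to the right.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
Divide each of $\mathcal B_1$ and $\mathcal B_2$ into $126$ \emph{blocks}, according to the class in $A$ up to sign.
By Witt's theorem and Lemma~\ref{lem:surj}, $\OG(K)$ permutes the blocks of each set transitively.
So their sizes are $162$ and $2592$.

Take an $\F_2$-space with one basis vector for $\zeta$, one for all the $\tau_\lambda$, and one for the $b_\mu$ of each block.
The bracketed elements in (N2) and (N3) act trivially on $A$, so they are even powers of $\zeta$.
Hence the relations are respected, and $G$ surjects onto $\F_2^{254}$.

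Conversely, let $H$ be generated by $\zeta$, by one $\tau_\lambda$ from each of the $672$ orbits of $Z$ on $\mathcal T$, and by one $b_\mu$ from each block.
These are $925$ elements.
By (N0), $H$ contains all $\tau_\lambda$, and the condition $b_\mu\in H$ is unchanged when $\mu$ is replaced by $\zeta\mu$ or $\sigma_\mu\mu$.
We show that $H$ contains all $b_\mu$, first for $\mathcal B_1$ and then for $\mathcal B_2$.
By symmetry it suffices in each case to treat the block of $\pm c$, on which $\sigma_\mu\in Z\gamma$.

By counting, this block of $\mathcal B_1$ consists of the vectors $\zeta^ka$ with $a\in\mathcal L$.
If $a,a'$ are skew, then $a-\omega a'\in\mathcal T$.
So (N1) shows that $b_a\in H$ if and only if $b_{a'}\in H$.
The skewness graph on the $27$ lines is connected, which settles $\mathcal B_1$.

Similarly, the block of $\mathcal B_2$ consists of the $6\cdot27\cdot16$ vectors $\zeta^k(a+\omega a')$ with $a,a'$ skew.
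Put $\nu=a+\omega a'$.
Since $\gamma\nu=\bar\omega(a'+\omega a)$, whether $b_\nu\in H$ depends only on $\{a,a'\}$.
Let $a''\in\mathcal L$ be skew to $a$ and meet $a'$.
Then $m'=-a'-a''$ and $m=-a-m'$ lie in $\mathcal L$.
The vector
\[
\kappa=\tfrac13(a+\omega m+\omega^2m')=\theta^{-1}(\omega a-m)\in K^\vee
\]
satisfies $|\kappa|^2=4/3$ and $(\kappa,\nu)=5/3$.
Thus $\mu=\nu-\kappa\in\mathcal B_1$.
By (N2), $b_\nu\in H$ if and only if $b_{\sigma_\mu\nu}\in H$.

The roots of $Q$ orthogonal to $a,m,m'$ form a system $D_4$.
Let $w$ be the element $-1$ of its Weyl group.
On $A$, it fixes the orthogonal classes of $\nu$ and $\mu$, and is $-1$ on their four-dimensional complement.
Hence $w\gamma$ induces the reflection in the class of $\mu$, and $\sigma_\mu\in Zw\gamma$.
Moreover $wa=a$ and $wa'=a''$.
So the pair $\{a,a'\}$ may be replaced by $\{a,a''\}$.

The $16$ lines skew to $a$ form a connected configuration, and the skewness graph is connected.
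These replacements therefore link all skew pairs.
Hence $H=G$.\qed

\end{document}
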